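\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\newcommand{\INPUT}{\item[\textbf{Input:}]}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\krank}{\operatorname{krank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Joint Sparse Recovery for Arbitrary Sensing Matrices at Polylogarithmic Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm for rank-defective joint sparse recovery that needs no near-isometry, incoherence, randomness or shift invariance of the sensing matrix. When the $s$ nonzero rows of the unknown matrix are linearly independent, MUSIC finds the support provided only that every $s+1$ of the $n$ columns of the sensing matrix are linearly independent. We show that almost the same guarantee holds when the rank is only polylogarithmic in $n$. For every sensing matrix of Kruskal rank above $(1+\epsilon)s$, every support and all source powers, rank $O(\epsilon^{-5}\ln^3 n)$ suffices for exact recovery when the signal amplitudes are random. Condition numbers affect only the running time, and only logarithmically. With no assumption at all on the sensing matrix, the algorithm represents the data exactly by at most $(1+\epsilon)s$ columns, a task that is NP-hard for worst-case amplitudes. The guarantee is non-asymptotic, covers coherent sources, and extends to noisy data. We also show that, for recovery at inverse-polynomial noise, the rank must grow polynomially in $1/\epsilon$.
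\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, joint sparsity, multiple measurement vectors (MMV), MUSIC, Kruskal rank, multiplicative weights, adaptive data analysis.
\end{IEEEkeywords}

\section{Introduction}

In the joint sparse recovery problem, one observes $Y=AX_0+W$, where $A$ is a known $m\times n$ matrix, $X_0$ has $s$ nonzero rows, and $W$ is noise. The goal is to find the set $J_0$ of these rows. The problem arises in spectrum-blind sampling \cite{FB}, in direction of arrival estimation \cite{MCW}, and in multivariate regression. In these applications $A$ is dictated by hardware, physics or data, and its columns may be highly correlated.

Without noise, a generic $X_0$ is determined by $Y$ as soon as every $s+1$ columns of $A$ are linearly independent (see \cite[Section~2.2]{FR}). Feng and Bresler \cite{FB} showed that MUSIC \cite{Sch} attains this limit when the rank $r$ of $X_0$ equals $s$. Their guarantee is purely algebraic: it is indifferent to the conditioning of $A$. But $r<s$ whenever snapshots are few or sources are coherent, and then MUSIC breaks down. The classical remedy, spatial smoothing \cite{SWK}, requires a shift-invariant $A$.

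Lee, Bresler and Junge \cite{LBJ} pointed out that no general solution to this problem was known, and introduced subspace-augmented MUSIC (SA-MUSIC). Related methods were developed in \cite{KLY,DE,KC,KWNS}. Their guarantees improve with $r$, but they are no longer algebraic. For instance, the noiseless guarantee of \cite{LBJ} asks for a weak restricted isometry constant below $r/(r+s)$, and that of \cite{KWNS} for a restricted isometry constant of order $\sqrt{r/s}$. Average-case analyses with random amplitudes \cite{GRSV,ER} also assume incoherence or near-isometry. Stronger results are available for Gaussian $A$ \cite{BD,DD}. It has remained open whether an efficient algorithm can approach the algebraic limit for a \emph{general} sensing matrix when $r$ is much smaller than $s$.

Our main contribution is an affirmative answer under the usual model of random amplitudes. Let the nonzero rows of $X_0$ form the matrix $\Lambda\Phi R$, where $\Lambda$ is any positive diagonal matrix, $\Phi$ is an $s\times r$ matrix of independent Gaussian variables, signs or phases, and $R$ is any matrix of rank $r$. None of the three is known. We propose \emph{reweighted MUSIC}, and prove that it recovers $J_0$ from noiseless data with probability $1-\delta$ if
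\begin{equation}\label{eq:headline}
\krank(A)>(1+\epsilon)s\qquad\text{and}\qquad s\ge r\ge C'\epsilon^{-5}\ln^2(2s)\ln(5n/\delta).
\end{equation}
Here $\krank$ is the Kruskal rank and $C'$ is a constant. Thus the rank required by MUSIC drops from $s$ to a polylogarithm, at the price of an arbitrarily small fraction of additional measurements. Without the first condition in \eqref{eq:headline}, the algorithm still finds at most $(1+\epsilon)s$ columns whose span contains all columns indexed by $J_0$. We also treat noise and correlated sources, and prove a converse showing that the slack $\epsilon s$ cannot be removed from the noisy guarantee.

Sections~\ref{sec:not} and \ref{sec:prob} fix the notation and the model. Section~\ref{sec:rev} isolates what MUSIC needs from an augmented subspace, and Section~\ref{sec:alg} presents the algorithm. The guarantees are stated in Section~\ref{sec:main}, and the steps of the analysis in Section~\ref{sec:analysis}. Section~\ref{sec:disc} discusses related work. Proofs are in the Appendix.

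\section{Notation}\label{sec:not}

The field $\K$ is $\mathbb R$ or $\mathbb C$. Complex Gaussian vectors are circular, and a standard Gaussian variable $g$ has $\mathbb E|g|^2=1$. We write $[n]=\{1,\dots,n\}$. The columns of $A$ are $a_j$ and the rows of $X_0$ are $x^j$. Column and row submatrices are written $A_J$ and $X_0^J$. The symbols $\Rg(A)$, $A^*$, $A^\dagger$ and $\sigma_i(A)$ denote the range, adjoint, pseudoinverse and $i$-th largest singular value. The norm $\norm{\cdot}$ is Euclidean or spectral, $\norm{\cdot}_F$ is the Frobenius norm, and $\norm{X_0}_{2,1}=\sum_j\norm{x^j}$. The projectors onto a subspace $S$ and onto its orthogonal complement are $P_S$ and $P_S^\perp$. The semidefinite order is $\preceq$. We identify $\K^m$ with the first $m$ coordinates of $\K^{m+N}$. The Kruskal rank $\krank(A)$ is the largest $i$ such that every $i$ columns of $A$ are linearly independent.

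Running times count standard matrix operations, including eigenvalue decompositions, in exact arithmetic.

\section{Problem Statement}\label{sec:prob}

Fix any $A\in\K^{m\times n}$, scaled so that $\norm{a_j}\le1$ for all $j$, and any $J_0\subset[n]$ of size $s$. We observe
\[
Y=A_{J_0}X_0^{J_0}+W\in\K^{m\times N}.
\]
The sparsity level $s$ is known.

\begin{definition}\label{def:conc}
Let $\varsigma\ge1$. A random vector $\phi\in\K^r$ is \emph{$\varsigma$-concentrated} if, for all $0\preceq Q\preceq I$ and $t>0$,
\[
\mathbb P\Big(\big|\norm{Q^{1/2}\phi}-\sqrt{\tr Q}\big|>t\Big)\le2e^{-t^2/\varsigma^2}.
\]
\end{definition}

This holds with $\varsigma$ independent of $r$ if the entries are independent, have mean zero and variance one, and are Gaussian, real and uniformly subgaussian \cite[Theorem~2.1]{RV}, or uniformly bounded \cite{Tal}.

\smallskip
\noindent\textbf{Assumption 1 (Signal and noise).}
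There are deterministic $\lambda_j>0$ and $R\in\K^{r\times N}$ with $RR^*\succeq I_r$ such that
\[
x^j=\lambda_j(\phi_j+\bar\phi_j)^*R,\qquad j\in J_0.
\]
Each $\phi_j\in\K^r$ is $\varsigma$-concentrated and independent of $\mathcal D_j\triangleq\big(\bar\phi_j,\,W,\,(x^i)_{i\ne j}\big)$.
\smallskip

The condition on $R$ only says that $R$ has rank $r$, since a scalar can be moved into the $\lambda_j$. We put $\lambda_{\min}=\min_j\lambda_j$. The \emph{basic model} is the case in which the $\phi_j$ are independent and $\bar\phi_j=0$, so that $X_0^{J_0}=\Lambda\Phi R$ with $\Lambda=\operatorname{diag}(\lambda_j)$.

\smallskip
\noindent\textbf{Example 1 (Few snapshots).} The basic model with $R=I_N$ is the multichannel model of \cite{GRSV,ER}.

\noindent\textbf{Example 2 (Coherent sources).} Let the rows of $R$ be $r$ fixed waveforms, received from $s$ directions with random gains $\Phi$ and arbitrary attenuations $\Lambda$. The rank is at most $r$ however large $N$ is. This is the mixed multichannel model of \cite{LBJ}, with a random mixing matrix and conditioned on the waveforms.

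\noindent\textbf{Example 3 (Correlated sources).} Let the columns of $X_0^{J_0}$ be independent $\mathcal N(0,\Gamma)$ vectors with $\Gamma\succ0$. Assumption~1 holds with $R=I_N$, with $\lambda_j^2=1/(\Gamma^{-1})_{jj}$, and with $\lambda_j\bar\phi_j^*$ equal to the conditional mean of $x^j$ given the other rows.

\section{Subspace Augmentation Revisited}\label{sec:rev}

SA-MUSIC enlarges the signal subspace to exactly $\Rg(A_{J_0})$. For this it must first select $s-r$ indices without a mistake, and that step is the source of the near-isometry assumption. MUSIC needs less. Any subspace that nearly contains $\Rg(A_{J_0})$ will do, as long as its dimension is below the Kruskal rank.

For $s\le d<n$, let
\[
\alpha^{\rm weak}_{d+1}(A;J_0)\triangleq\min\{\sigma_{d+1}(A_J):J\supset J_0,\ |J|=d+1\}.
\]
This is the lower constant in the weak restricted isometry property \cite{CP,LBJ}. It is positive if $\krank(A)>d$, and we never require it to be close to one. Let $\alpha^+_{d+1}(A)$ be the smallest \emph{nonzero} value of $\sigma_{d+1}(A_J)$ over $|J|=d+1$, or $\infty$ if there is none.

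Given a subspace $\widetilde S$, the \emph{MUSIC scan of length $d$} visits the columns in increasing order of $\norm{P_{\widetilde S}^\perp a_j}$. It keeps each column that is linearly independent of those already kept, until it holds $d$ columns or has visited all of them.

\begin{proposition}\label{prop:scan}
Suppose that $\dim\widetilde S\le d$ and $\norm{P_{\widetilde S}^\perp a_j}\le\Delta$ for all $j\in J_0$. Let $K$ index the columns kept by the scan.
\begin{enumerate}
\item If $\sqrt{d+1}\,\Delta<\alpha\triangleq\alpha^{\rm weak}_{d+1}(A;J_0)$, then $K\supset J_0$, $|K|=d$ and $\sigma_d(A_K)\ge\alpha$.
\item If $\sqrt{d+1}\,\Delta<\alpha^+_{d+1}(A)$, then $\Rg(A_K)\supset\Rg(A_{J_0})$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:scan}.\end{IEEEproof}

The task is therefore to find such a subspace with $d$ close to $s$, although the data span only $r\ll s$ of its dimensions.

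\section{Reweighted MUSIC}\label{sec:alg}

The inputs are an accuracy $\epsilon\in(0,1]$, a stopping level $r_0>0$, a bound $\omega>0$ on $\norm W_F$, a bound $\xi>0$ on $\norm{X_0}_{2,1}$, and a factor $\chi\ge1$. In the basic model, $\chi=1$. Set
\begin{equation}\label{eq:par}
\begin{gathered}
\eta=\frac{\epsilon}{16},\qquad k=(1+8\eta)\chi s,\qquad d=\lfloor(1+\epsilon)\chi s+2r_0\rfloor,\qquad T=\lceil k\rceil+3,\\
\tau=12+4\ln k,\qquad \nu=\frac{2\omega}{\eta\sqrt{r_0}},\qquad \zeta=\min\Big\{1,\frac{\nu}{\xi\sqrt T}\Big\}.
\end{gathered}
\end{equation}

\subsection{Balancing the Columns}

In place of a partial support, we maintain positive weights $w_1,\dots,w_n$ with sum $k$. Algorithm~\ref{alg:bal} finds coordinates in which the weighted, normalized columns do not concentrate in any direction. It computes a regularized version of the Forster transform \cite{For,Bar}.

\begin{algorithm}[htb]
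\caption{Balancing}\label{alg:bal}
\begin{algorithmic}[1]
\INPUT $A$, $w$, $\eta$, $\zeta$. Throughout, $\Sigma=I_m+\sum_j\gamma_ja_ja_j^*$.
\STATE $\gamma\leftarrow w$;
\WHILE{some $j$ satisfies $\gamma_j\max\{a_j^*\Sigma^{-1}a_j,\ \zeta^2\}<w_j$}
\STATE $\gamma_j\leftarrow(1+\eta)\gamma_j$ for the smallest such $j$;
\ENDWHILE
\RETURN $\Sigma$
\end{algorithmic}
\end{algorithm}

Let $M=\Sigma^{-1/2}$, so that $\norm M\le1$. Call $j$ \emph{active} if $\norm{Ma_j}\ge\zeta$. Put $u_j=Ma_j/\norm{Ma_j}$ if $j$ is active, and $u_j=0$ otherwise.

\begin{lemma}\label{lem:bal}
Algorithm~\ref{alg:bal} makes at most $n(1+4\eta^{-1}\ln(1/\zeta))$ updates. Its output satisfies
\[
\sum_jw_ju_ju_j^*\preceq I_m,\qquad \tr(I_m-\Sigma^{-1})\le(1+\eta)k.
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:bal}.\end{IEEEproof}

\subsection{Updating the Weights}

In the balanced coordinates, define
\begin{equation}\label{eq:B}
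B=\begin{bmatrix}MY\\ \nu I_N\end{bmatrix},\qquad G=B^*B,\qquad \ell_j=\norm{P_{\Rg(B)}u_j}^2,\qquad \rho=\tr(MYG^{-1}Y^*M).
\end{equation}
The \emph{score} $\ell_j$ is a regularized MUSIC criterion, and $\rho$ is the numerical rank of $MY$ at scale $\nu$. Since $\ell_j=u_j^*MYG^{-1}Y^*Mu_j$, Lemma~\ref{lem:bal} gives
\begin{equation}\label{eq:null}
\sum_jw_j\ell_j\le\rho.
\end{equation}
Algorithm~\ref{alg:main} promotes each index with probability nearly proportional to its score.

\begin{algorithm}[htb]
\caption{Reweighted MUSIC}\label{alg:main}
\begin{algorithmic}[1]
\INPUT $Y$, $A$, $s$, and the parameters in \eqref{eq:par}.
\STATE $v_j\leftarrow1$ for all $j\in[n]$;
\FOR{$t=1,\dots,T$}
\STATE $w\leftarrow kv/\sum_jv_j$; compute $\Sigma$ by Algorithm~\ref{alg:bal}, and then the $u_j$, $B$ and $\rho$;
\STATE exit the loop if $\rho\le r_0$;\label{step:exit}
\STATE draw $\theta$ uniformly from $(0,1)$, and then $z\sim\mathcal N(0,\,P_{\Rg(B)}+\theta I_{m+N})$;\label{step:probe}
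\STATE $v_j\leftarrow(1+\eta)v_j$ for every $j$ with $|u_j^*z|^2>\tau\theta$;
\ENDFOR
\STATE $\widetilde S\leftarrow$ span of the eigenvectors of $\widetilde\Sigma\triangleq\Sigma+\nu^{-2}YY^*$ with eigenvalue at least $1/\eta$;
\STATE $K\leftarrow$ MUSIC scan of length $d$ applied to $\widetilde S$;
\STATE $\widehat J\leftarrow$ indices of the $s$ rows of $A_K^\dagger Y$ of largest norm (all of $K$ if $|K|<s$);
\RETURN $\widetilde S$, $K$, $\widehat J$
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:bal}, for $r_0\le N$ the running time is polynomial in $m$, $n$, $N$, $\chi$, $1/\epsilon$ and $\ln(2+\xi/\omega)$.

In outline, the analysis for the basic model runs as follows. By \eqref{eq:null}, the weighted average score is at most $\rho/k$. In any coordinates chosen independently of $\Phi$, the average score on $J_0$ turns out to be at least about $\rho/s$, whatever the geometry of the columns. Since $k>s$, the weights on $J_0$ then grow faster than the total weight. This cannot continue, so $\rho$ must become small.

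The difficulty is that the coordinates do depend on $\Phi$. There may be about $s$ rounds, and only polylogarithmically many snapshots, so the data must be reused. Step~\ref{step:probe} is designed for this. It reveals an amount of information about row $j$ that is bounded, up to logarithms, by the probability of promoting $j$. No index can be promoted often, so no row is ever revealed by much.

\section{Performance Guarantees}\label{sec:main}

\subsection{Subspace Augmentation for an Arbitrary Matrix}

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\varsigma$, with the following property. Let Assumption~1 hold, let $\delta\in(0,1)$, and suppose that
\begin{equation}\label{eq:rank}
\frac r4\ \ge\ r_0\ \ge\ C\epsilon^{-4}\ln^2(2\chi s)\ln(5n/\delta).
\end{equation}
Then, outside an event of probability at most $\delta$, the bounds
\begin{equation}\label{eq:bounds}
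\norm W_F\le\omega,\qquad\norm{X_0}_{2,1}\le\xi,\qquad 1+\frac{12\max_{j\in J_0}\norm{\bar\phi_j}}{\sqrt{\epsilon r_0}}\le\chi
\end{equation}
imply that the output of Algorithm~\ref{alg:main} satisfies
\[
\dim\widetilde S\le d\qquad\text{and}\qquad\norm{P_{\widetilde S}^\perp a_j}\le\frac{\omega}{\lambda_j\sqrt r}\quad\text{for all }j\in J_0.
\]
Outside the same event, $\norm{x^j}\ge\lambda_j\sqrt r/2$ for all $j\in J_0$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:analysis} and Appendix~\ref{app:main}.\end{IEEEproof}

\subsection{Support Recovery}

\begin{theorem}[Noisy case]\label{thm:noisy}
In the setting of Theorem~\ref{thm:main}, let $d<n$ and $\alpha=\alpha^{\rm weak}_{d+1}(A;J_0)$. Suppose that
\begin{equation}\label{eq:snr}
\alpha\lambda_{\min}\sqrt r>4\sqrt{d+1}\;\omega .
\end{equation}
Then, outside an event of probability at most $\delta$, \eqref{eq:bounds} implies $\widehat J=J_0$ and $\norm{A_{\widehat J}^\dagger Y-X_0^{J_0}}_F\le\omega/\alpha$.
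\end{theorem}

\begin{corollary}[Noiseless case]\label{cor:noiseless}
Consider the basic model with $W=0$, and suppose that
\[
s\ge r\ge64C\epsilon^{-5}\ln^2(2s)\ln(5n/\delta).
\]
Run Algorithm~\ref{alg:main} with accuracy $\epsilon/2$, $r_0=\epsilon r/4$ and $\chi=1$. Outside an event of probability at most $\delta$, the following statements hold whenever $\norm{X_0}_{2,1}\le\xi$.
\begin{enumerate}
\item If $\krank(A)>(1+\epsilon)s$, then $\alpha>0$, and $\widehat J=J_0$ provided that $\omega$ is chosen to satisfy \eqref{eq:snr}.
\item For every $A$, we have $|K|\le(1+\epsilon)s$ and $\Rg(Y)\subset\Rg(A_{J_0})\subset\Rg(A_K)$, provided that $\omega$ is chosen below $\alpha^+_{d+1}(A)\lambda_{\min}\sqrt{r/(d+1)}$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:rec} for both results.\end{IEEEproof}

\begin{remark}
Without noise, $\omega$ is merely a precision parameter. The conditioning of $A$, $\Lambda$ and $R$ enters only through $\ln(\xi/\omega)$ in the running time. For rational $A$, both $\ln(1/\alpha)$ and $\ln(1/\alpha^+_{d+1})$ are at most polynomial in the bit length of $A$. For Gaussian $\Phi$ in part~1, one may also try $\xi=1/\omega=2,4,8,\dots$ until $\Rg(Y)\subset\Rg(A_{\widehat J})$. Almost surely no other set of size $s$ passes this test, because $\krank(A)>s$.
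\end{remark}

\begin{remark}
For prime $n$, any $m$ rows of the $n\times n$ DFT matrix form a matrix of Kruskal rank $m$ \cite{Tao}. Part~1 therefore applies to \emph{every} sampling pattern with $m>(1+\epsilon)s$ in spectrum-blind sampling. It applies equally to any array geometry of sufficient Kruskal rank, with a rank requirement that is only logarithmic in the size of the angular grid.
\end{remark}

\begin{remark}
In Example~3, $\mathbb E\norm{\bar\phi_j}^2=N(\Gamma_{jj}(\Gamma^{-1})_{jj}-1)$. Take $N\le s$, $\epsilon=1$ and $r_0=N/4$. The last bound in \eqref{eq:bounds} then holds with high probability for a $\chi$ of order $\max_j(\Gamma_{jj}(\Gamma^{-1})_{jj})^{1/2}$, and $d=O(\chi s)$.
\end{remark}

\subsection{Limits to Further Improvement}

Part~2 of Corollary~\ref{cor:noiseless} needs the randomness of the amplitudes. It is NP-hard to approximate the sparsest solution of $Ax=y$ within any constant factor \cite{AK}. The joint problem with sensing matrix $I_r\otimes A$ and data $I_r\otimes y$ has rank $r$ and consists of $r$ disjoint copies of that problem. Taking $r$ polynomially large shows that constant-factor approximation is NP-hard for worst-case amplitudes even when $r\ge s^{0.99}$.

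The next result shows that Theorem~\ref{thm:noisy} needs a gap between $d$ and $s$, regardless of computational cost.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ with the following property. For all $1\le p\le s$, there are a real matrix $A$ with $O(s)$ rows and $2s$ unit columns, and a family $\mathcal J$ of supports of size $s$, such that
\[
\alpha^{\rm weak}_{s+p}(A;J)\ge\frac1{5\sqrt s}\qquad\text{for all }J\in\mathcal J.
\]
Let $J_0$ be uniform on $\mathcal J$, let $X_0^{J_0}\in\mathbb R^{s\times r}$ be standard Gaussian, and let $W$ have independent $\mathcal N(0,\sigma^2)$ entries. If some estimator finds $J_0$ with probability at least $1/2$, then
\[
r\ge\frac{c\,(s-2)}{p\,\ln(es/p)\,\ln(1+s/\sigma^2)}.
\]
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:lower}.\end{IEEEproof}

For $\sigma=s^{-2}$ and large $s$, this noise satisfies \eqref{eq:snr} with $d+1=s+p$, with high probability. Hence $p=\epsilon s$ forces $r$ to be at least of order $1/(\epsilon\ln^2s)$. In the case $p=1$, which is the condition used for MUSIC in \cite{LBJ}, the rank must be at least of order $s/\ln^2s$.

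\section{Analysis of the Reweighting}\label{sec:analysis}

Throughout this section, Assumption~1 and \eqref{eq:rank} hold with $C$ large, so that in particular $\eta^2r_0\ge64$ and $\nu\le\omega$. Put $L=\ln(5n/\delta)$. For the analysis we ignore Step~\ref{step:exit} and let the loop run for all $T$ rounds. The actual run is an initial segment of this one. A subscript $t$ indicates the round, when needed. Let $\mathcal F_t$ be generated by all the $\phi_j$ and $\bar\phi_j$, by $W$, and by the \emph{transcript} $(\theta_i,z_i)_{i\le t}$. The matrix $\Sigma_t$ and the vectors $u_{t,j}$ are functions of the transcript of the first $t-1$ rounds alone.

\subsection{A Single Round}

For $j\in J_0$, define
\[
Z_j=(I-u_ju_j^*)\begin{bmatrix}M(Y-a_jx^j)\\ \nu I_N\end{bmatrix},\qquad G_j=Z_j^*Z_j\succeq\nu^2I.
\]
If $j$ is active, let $c_j=\lambda_j\norm{Ma_j}$ and $b_j=B^*u_j$. Then
\begin{equation}\label{eq:split}
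Z_j=(I-u_ju_j^*)B,\qquad G=G_j+b_jb_j^*,\qquad b_j=c_jR^*\phi_j+b_j^0 .
\end{equation}
Here $Z_j$, $c_j$ and $b_j^0$ are functions of $\Sigma$ and $\mathcal D_j$. For $\mu>0$, let
\[
E_{j,\mu}=(\mu^{-1}G_j+R^*R)^{-1},\qquad H_{j,\mu}=RE_{j,\mu}R^*.
\]
Both increase with $\mu$. By the Woodbury identity, $H_{j,\mu}=I-(I+\mu RG_j^{-1}R^*)^{-1}$, which increases continuously from $0$ to $I_r$.

\begin{definition}
An active $j\in J_0$ is \emph{regular} if, for every $\mu>0$ with $\tr H_{j,\mu}\ge\eta r_0$,
\begin{equation}\label{eq:reg}
\phi_j^*H_{j,\mu}\phi_j\ge\tfrac18\tr H_{j,\mu},\qquad b_j^*E_{j,\mu}b_j\ge(1-\eta)c_j^2\,\phi_j^*H_{j,\mu}\phi_j.
\end{equation}
An inactive $j\in J_0$ is regular by convention.
\end{definition}

The second inequality says that the other sources and the noise do not cancel source $j$.

\begin{lemma}[Regularity under independence]\label{lem:reg}
For any fixed values of $\Sigma$ and $\mathcal D_j$, the probability over $\phi_j$ that $j$ is not regular is at most
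\[
\pi_0\triangleq\frac{256\varsigma^2}{\eta}\exp\Big(-\frac{\eta^2r_0}{64\varsigma^2}\Big).
\]
\end{lemma}

\begin{lemma}[Progress or termination]\label{lem:prog}
Suppose that \eqref{eq:bounds} holds and that every $j\in J_0$ is regular in some round. Then, in that round:
\begin{enumerate}
\item If $\rho>r_0$, then $\sum_{j\in J_0}\ell_j\ge(1-3\eta)\rho/\chi$.
\item If $\rho\le r_0$, then $\tr(I-\widetilde\Sigma^{-1})\le(1+\eta)k+r_0$, and $a_j^*\widetilde\Sigma^{-1}a_j\le36\nu^2/(\lambda_j^2r)$ for every active $j\in J_0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendices~\ref{app:reg} and \ref{app:prog}.\end{IEEEproof}

\subsection{Accumulation over Rounds}

\begin{lemma}[Total score]\label{lem:regret}
Let $D=9\tau L/\eta$. With probability at least $1-(s+1)e^{-L}$,
\[
\sum_{i\le t}\ell_{i,j}\le\frac{1+\eta}{k}\sum_{i\le t}\rho_i+D\qquad\text{for all }t\le T\text{ and }j\in J_0.
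\]
\end{lemma}

We measure the influence of row $j$ on a round by $\vartheta_j\triangleq\tr\big(P_{\Rg(B)}P^\perp_{\Rg(Z_j)}\big)$.

\begin{lemma}[Information revealed about one row]\label{lem:leak}
Fix $j\in J_0$. If $j$ is active, then $\vartheta_j=\ell_j$. Otherwise, $\vartheta_j\le\zeta^2\norm{x^j}^2/\nu^2$. Moreover, there is a probability measure $\mathbb Q_j$ on $\mathcal F_T$ with the following properties.
\begin{enumerate}
\item Under $\mathbb Q_j$, the vector $\phi_j$ has its original law and is independent of the pair formed by $\mathcal D_j$ and the transcript.
\item With $\mathbb P$-probability at least $1-e^{-L}$, the density $\mathcal L_{t,j}$ of $\mathbb P$ with respect to $\mathbb Q_j$ on $\mathcal F_t$ satisfies
\[
\ln\mathcal L_{t,j}\le1+\ln(2T)\Big(64\sum_{i\le t}\vartheta_{i,j}+15+L\Big)\qquad\text{for all }t\le T.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendices~\ref{app:regret} and \ref{app:leak}.\end{IEEEproof}

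These lemmas close an induction. Regularity in past rounds bounds the total scores. The total scores bound the information revealed. That bound gives regularity in the next round.

\section{Discussion}\label{sec:disc}

\subsection{Comparison to Subspace and Greedy Methods}
Augmenting the signal subspace before applying MUSIC is the idea of \cite{LBJ,KLY}. Our score is a reweighted form of the selection rule in \cite{DE,LBJ}. Selecting a superset of the support and pruning it by least squares appears in \cite{KC}, which also raises the question of approaching $s+1$ measurements tractably. To our knowledge, no earlier polynomial-time guarantee for $r\ll s$ holds for all matrices of Kruskal rank $(1+\epsilon)s$, or even of Kruskal rank $O(s)$.

\subsection{Comparison to Average-Case Guarantees}
For Gaussian $A$, Blanchard and Davies \cite{BD} showed that $O(s)$ measurements suffice at logarithmic rank. Dey and Donoho \cite{DD} approach $s$ measurements in a proportional limit, also for Gaussian $A$. Corollary~\ref{cor:noiseless} needs a larger rank than these results, but it holds for each fixed matrix. The analyses in \cite{GRSV,ER} use the model of Example~1 together with incoherence or near-isometry. Sparse Bayesian learning \cite{WR} also fits a matrix of the form $\Sigma$. The guarantee in \cite{KM} concerns the solution of its nonconvex likelihood problem, under a restricted isometry condition on the Khatri--Rao product.

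\subsection{Comparison to Regression with Arbitrary Designs}
Preconditioning for a single measurement vector is studied in \cite{KKMR}. Chandrasekaran, Meka and Stavropoulos \cite{CMS} allow an arbitrary $A$. For a \emph{random support}, they obtain small prediction error from a number of measurements that is polynomial in $s$. We use several measurement vectors and random amplitudes, and recover an arbitrary support exactly, with a number of measurements that can be as small as about $(1+\epsilon)s$.

\subsection{Origins of the Techniques}
Balancing goes back to \cite{For,Bar} and was used for subspace recovery in \cite{HM}. Algorithm~\ref{alg:bal} resembles the leverage score reweighting of \cite{CLM}. Lemma~\ref{lem:regret} is a multiplicative weights bound of the standard kind \cite{AHK}. Controlling data reuse through added noise and likelihood ratios comes from adaptive data analysis \cite{DFH}. Charging each individual only for the queries it influences comes from \cite{FZ,KMS}. The new ingredients are the lower bound on the scores for an arbitrary matrix (Lemma~\ref{lem:prog}), and a probe whose information cost for a row is controlled by the score of that row (Lemma~\ref{lem:leak}).

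\subsection{Remaining Questions}
The powers of $1/\epsilon$ in Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} do not match, and we do not know whether the factor $\ln^2(2s)$ is needed. The noise may be arbitrary, but it may not depend on the $\phi_j$. Our constants are large, and we have not studied the empirical performance of the algorithm.

\appendix

We use Ville's inequality: a nonnegative supermartingale that starts at $1$ ever exceeds $e^L$ with probability at most $e^{-L}$.

\subsection{Proof of Proposition~\ref{prop:scan}}\label{app:scan}
The set $K_0=\{j:\norm{P_{\widetilde S}^\perp a_j}\le\Delta\}$ contains $J_0$, and the scan visits it first. Let $J\subset K_0$ have size $d+1$. Since $P_{\widetilde S}A_J$ has rank at most $d$,
\[
\sigma_{d+1}(A_J)\le\norm{P_{\widetilde S}^\perp A_J}\le\sqrt{d+1}\,\Delta.
\]
In case~1, no such $J$ can contain $J_0$, so $|K_0|\le d$. The first $d$ columns visited therefore include those in $J_0$. Adjoining any other column and using interlacing shows that their smallest singular value is at least $\alpha$. Hence they are exactly the columns kept.

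In case~2, every such $J$ has $\sigma_{d+1}(A_J)=0$. Thus $A_{K_0}$ has rank at most $d$, and the scan keeps a basis of its range.

\subsection{Proof of Lemma~\ref{lem:bal}}\label{app:bal}
The value $\gamma_j$ starts at $w_j$ and is updated only while $\gamma_j<w_j/\zeta^2$. Since $\ln(1+\eta)\ge\eta/2$, this bounds the number of updates.

The inequalities $\gamma_ja_j^*\Sigma^{-1}a_j\le(1+\eta)w_j$ hold initially, since $\Sigma\succeq I$ and $\norm{a_j}\le1$. An update decreases $\Sigma^{-1}$, and it is applied to $j$ only if $\gamma_ja_j^*\Sigma^{-1}a_j<w_j$. So the inequalities persist. Now
\[
\sum_j\gamma_jMa_ja_j^*M=I-\Sigma^{-1}\preceq I.
\]
Taking traces gives the second claim. At termination, $w_j\le\gamma_j\norm{Ma_j}^2$ for every active $j$, which gives the first.

\subsection{Proof of Lemma~\ref{lem:reg}}\label{app:reg}
We drop the index $j$. Let $i_0=\lfloor\eta r_0\rfloor\ge\eta r_0/2$, so that $\eta i_0\ge32$. For integers $i_0\le i<r$, let $E^{(i)}$ and $H^{(i)}$ be the values of $E_\mu$ and $H_\mu$ at the $\mu$ for which $\tr H_\mu=i$. Put $H^{(r)}=I$. Choose a unit vector $e_i$ whose span contains $(E^{(i)})^{1/2}b^0$, and set
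\[
y_i=R(E^{(i)})^{1/2}e_i,\qquad Q_i=\tfrac12\big(H^{(i+1)}-H^{(i)}+y_iy_i^*\big).
\]
Since $H^{(i)}\preceq I$, we have $\norm{y_i}\le1$. So $Q_i\succeq0$ and $\tr Q_i\le1$. None of these matrices depends on $\phi$. By Definition~\ref{def:conc}, each of the inequalities
\begin{equation}\label{eq:net}
\phi^*H^{(i)}\phi\ge i/4,\qquad\phi^*Q_i\phi\le\eta i/8
\end{equation}
fails with probability at most $2\exp(-\eta i/(32\varsigma^2))$. For the second we used $\sqrt{\eta i/8}-1\ge\frac12\sqrt{\eta i/8}$. Summing the geometric series over $i\ge i_0$ bounds the total failure probability by $\pi_0$.

Assume \eqref{eq:net} for all $i$. Given $\mu$ with $\tr H_\mu\ge\eta r_0$, let $i=\lfloor\tr H_\mu\rfloor$. Then $H^{(i)}\preceq H_\mu\preceq H^{(i+1)}$ and $E^{(i)}\preceq E_\mu$. First,
\[
\phi^*H_\mu\phi\ge i/4\ge(i+1)/8\ge\tfrac18\tr H_\mu .
\]
Second, projecting $(E^{(i)})^{1/2}b$ onto the orthogonal complement of $e_i$ removes $b^0$. Hence
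\[
b^*E_\mu b\ge c^2\big(\phi^*H^{(i)}\phi-|y_i^*\phi|^2\big)\ge c^2\big(\phi^*H_\mu\phi-2\phi^*Q_i\phi\big)\ge(1-\eta)c^2\phi^*H_\mu\phi.
\]

\subsection{Proof of Lemma~\ref{lem:prog}}\label{app:prog}
Let $\Theta=Y^*M^2Y$, so that $G=\Theta+\nu^2I$ and $\rho=\tr(G^{-1}\Theta)$. For a value of $\mu$ to be chosen, let $F=(G+\mu R^*R)^{-1}$. For active $j\in J_0$, let $q_j=b_j^*E_{j,\mu}b_j/\mu$. By \eqref{eq:split}, $F^{-1}=\mu E_{j,\mu}^{-1}+b_jb_j^*$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
\mu F\preceq E_{j,\mu},\qquad Fb_j=\frac{E_{j,\mu}b_j}{\mu(1+q_j)},\qquad\frac{q_j}{1+q_j}=b_j^*Fb_j\le b_j^*G^{-1}b_j=\ell_j.
\end{equation}

\noindent\textbf{Part 1.}
As $\mu$ increases, $\tr(\mu RFR^*)$ runs continuously from $0$ to $r$. Choose $\mu$ so that it equals $\eta r_0$. By \eqref{eq:SM}, $\tr H_{j,\mu}\ge\eta r_0$, so \eqref{eq:reg} applies to every active $j\in J_0$.

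Put $\rho'=\tr(F\Theta)$. Since $G^{-1}-F\succeq0$ and $\Theta\preceq G$,
\begin{equation}\label{eq:rhoprime}
0\le\rho-\rho'\le\tr\big((G^{-1}-F)G\big)=\tr(\mu FR^*R)=\eta r_0\le\eta\rho.
\end{equation}
Write $\psi_j=\phi_j+\bar\phi_j$ and $MY=\sum_jc_ju_j\psi_j^*R+W'$, where the sum is over active $j\in J_0$. The matrix $W'$ collects the noise and the inactive sources, so
\[
\norm{W'}_F\le\omega+\zeta\xi\le2\omega=\eta\nu\sqrt{r_0}.
\]
Substituting for the first factor in $\rho'=\tr(MY\,FY^*M)$ gives
\begin{equation}\label{eq:expand}
\rho'=\sum_jc_j\psi_j^*RFb_j+\tr(W'FY^*M).
\end{equation}
Since $F\preceq\nu^{-2}I$, we have $\norm{FY^*M}_F^2\le\rho'/\nu^2$. The last term of \eqref{eq:expand} therefore has modulus at most $\eta\sqrt{r_0\rho}\le\eta\rho$.

For the other terms, \eqref{eq:bounds} and the first inequality in \eqref{eq:reg} give
\[
\norm{\bar\phi_j}\le(\chi-1)\sqrt{\eta r_0/8}\le(\chi-1)\norm{H_{j,\mu}^{1/2}\phi_j}.
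\]
With the second inequality in \eqref{eq:reg}, this yields
\[
c_j\norm{H_{j,\mu}^{1/2}\psi_j}\le\chi c_j\norm{H_{j,\mu}^{1/2}\phi_j}\le\chi\sqrt{\mu q_j/(1-\eta)}.
\]
By \eqref{eq:SM} and the Cauchy--Schwarz inequality for the form $E_{j,\mu}$,
\[
|c_j\psi_j^*RFb_j|\le\frac{c_j\norm{H_{j,\mu}^{1/2}\psi_j}\sqrt{\mu q_j}}{\mu(1+q_j)}\le\frac{\chi}{\sqrt{1-\eta}}\cdot\frac{q_j}{1+q_j}\le\frac{\chi\,\ell_j}{\sqrt{1-\eta}}.
\]
Combining this with \eqref{eq:rhoprime} and \eqref{eq:expand}, we obtain $\chi\sum_{j\in J_0}\ell_j\ge(1-2\eta)\sqrt{1-\eta}\,\rho\ge(1-3\eta)\rho$.

\smallskip
\noindent\textbf{Part 2.}
The Woodbury identity gives
\begin{equation}\label{eq:wood}
\widetilde\Sigma^{-1}=M(I-MYG^{-1}Y^*M)M.
\end{equation}
Since $\norm M\le1$, it follows that $\tr(I-\widetilde\Sigma^{-1})\le\tr(I-\Sigma^{-1})+\rho\le(1+\eta)k+r_0$.

Now take $\mu=\nu^2$ and $\Omega=\nu^2(I+R^*R)$, so that $F=(\Theta+\Omega)^{-1}$. Since $RR^*\succeq I_r$, we have $\tr(\nu^2R^*R\,\Omega^{-1})\ge r/2$. Also,
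\[
\tr\big(\nu^2R^*R(\Omega^{-1}-F)\big)\le\tr\big(\Omega(\Omega^{-1}-F)\big)=\tr(\Theta F)\le\rho\le r/4.
\]
Hence $\tr H_{j,\mu}\ge\tr(\nu^2RFR^*)\ge r/4\ge\eta r_0$. By \eqref{eq:reg}, $q_j\ge(1-\eta)c_j^2r/(32\nu^2)\ge c_j^2r/(36\nu^2)$. Finally, \eqref{eq:wood} and \eqref{eq:SM} give
\[
a_j^*\widetilde\Sigma^{-1}a_j=\norm{Ma_j}^2(1-\ell_j)\le\frac{\norm{Ma_j}^2}{1+q_j}\le\frac{36\nu^2}{\lambda_j^2r}.
\]

\subsection{Proof of Lemma~\ref{lem:regret}}\label{app:regret}
Condition on $\mathcal F_{t-1}$. Given $\theta$, the variable $u_j^*z$ for an active $j$ has the law of $\sqrt{\ell_j+\theta}\,g$, with $g$ standard Gaussian. If $|g|^2\le\tau/2$, then $j$ is promoted exactly when $\theta<\ell_j|g|^2/(\tau-|g|^2)$, and this threshold is at most $1$. Define
\[
\kappa=\mathbb E\Big[\frac{|g|^2}{\tau-|g|^2}\,\mathbf 1\{|g|^2\le\tau/2\}\Big]\ge\frac1\tau\Big(1-\frac{2\,\mathbb E|g|^4}{\tau}\Big)\ge\frac1{2\tau}.
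\]
Since $\mathbb P(|g|^2>\tau/2)\le e^{-\tau/4}\le1/k$, the promotion probability $p_j$ satisfies
\[
\kappa\ell_j\le p_j\le\kappa\ell_j+1/k.
\]
This also holds for inactive $j$, for which $p_j=\ell_j=0$.

Let $v_{t,j}$ be the weights after round $t$, and let $V_t=\sum_jv_{t,j}$, with $V_0=n$. By \eqref{eq:null},
\begin{align*}
\mathbb E\Big[\frac{V_t}{V_{t-1}}\Bigm|\mathcal F_{t-1}\Big]&=1+\frac\eta k\sum_jw_jp_j\le\exp\Big(\frac{\eta(\kappa\rho_t+1)}k\Big),\\
\mathbb E\Big[\frac{v_{t-1,j}}{v_{t,j}}\Bigm|\mathcal F_{t-1}\Big]&=1-\frac{\eta p_j}{1+\eta}\le\exp\Big(-\frac{\eta\kappa\ell_{t,j}}{1+\eta}\Big).
\end{align*}
Apply Ville's inequality to the $s+1$ corresponding supermartingales. With the stated probability, for all $t\le T$ and $j\in J_0$,
\[
\frac{\eta\kappa}{1+\eta}\sum_{i\le t}\ell_{i,j}-L\le\ln v_{t,j}\le\ln V_t\le\ln n+L+\frac{\eta T}k+\frac{\eta\kappa}k\sum_{i\le t}\rho_i.
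\]
The claim follows from $\ln n\le L$, $\eta T/k\le5\eta\le L$ and $4(1+\eta)/\kappa\le9\tau$.

\subsection{Proof of Lemma~\ref{lem:leak}}\label{app:leak}
In a given round, let $P_0$, $P_1$ and $P_2$ be the projectors onto $\Rg(Z_j)$, $\Rg(B)$ and $\Rg(Z_j)+\K Ma_j$. The first two have rank $N$, the third has rank at most $N+1$, and $P_0,P_1\preceq P_2$. The projectors $P_0$ and $P_2$ depend only on $\mathcal D_j$ and the earlier transcript.

\smallskip
\noindent\textbf{Influence.}
If $j$ is active, then $P_2=P_0+u_ju_j^*$, so $\vartheta_j=\tr(P_1(P_2-P_0))=\ell_j$. Otherwise,
\[
\vartheta_j=\norm{P_0^\perp BG^{-1/2}}_F^2\le\norm{B-Z_j}_F^2/\nu^2\le\zeta^2\norm{x^j}^2/\nu^2 .
\]

\noindent\textbf{Reference measure.}
Given $\theta$, let $f_i$ be the density of $\mathcal N(0,C_i)$, where $C_i=P_i+\theta I$. Under $\mathbb P$, the probe $z$ has density $f_1$. Define $\mathbb Q_j$ by drawing it in every round from
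\[
f=\frac{Tf_0+f_2}{T+1}
\]
instead, leaving everything else unchanged. The transcript is then generated from $\mathcal D_j$ and fresh randomness, which proves property~1. The density $\mathcal L_{t,j}$ is the product of the ratios $f_1(z)/f(z)$ over the first $t$ rounds.

\smallskip
\noindent\textbf{Two bounds on the ratio.}
Let $\beta=1/2$ for $\K=\mathbb R$ and $\beta=1$ for $\K=\mathbb C$. Since $C_1\preceq C_2$, we have the pointwise bound
\begin{equation}\label{eq:sup}
f_1/f_2\le(\det C_2/\det C_1)^\beta\le(1+1/\theta)^\beta\le2/\theta.
\end{equation}
Next, $C_0^{-1/2}C_1C_0^{-1/2}$ has determinant one and differs from $I$ by a matrix of rank at most two. Its eigenvalues are therefore $h$, $1/h$ and ones, for some $h\ge1$. From $C_0^{-1}=\frac1{1+\theta}I+\frac1{\theta(1+\theta)}P_0^\perp$ we get
\[
x\triangleq h+h^{-1}-2=\tr\big(C_0^{-1}(P_1-P_0)\big)=\frac{\vartheta_j}{\theta(1+\theta)}.
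\]
If $\theta\ge4\vartheta_j$, then $x\le1/4$ and $h<2$. A Gaussian integral then gives
\begin{equation}\label{eq:chi}
\int\frac{f_1^2}{f_0}=\big[(2-h)(2-h^{-1})\big]^{-\beta}=(1-2x)^{-\beta}\le1+\frac{4\vartheta_j}{\theta}.
\end{equation}

\noindent\textbf{Averaging over the scale.}
Let $U=\min\{f_1(z)/f_0(z),\,2T/\theta\}$. By \eqref{eq:sup}, $f_1(z)/f(z)\le(1+1/T)U$. Put $a=1/\ln(2T)\le1/2$ and $\theta_1=\min\{1,4\vartheta_j+1/T\}$. For $\theta\le\theta_1$ use $U\le2T/\theta$. For $\theta>\theta_1$ use \eqref{eq:chi} and Jensen's inequality. Since $\theta_1\ge1/T$,
\begin{align*}
\mathbb E[U^a\mid\mathcal F_{t-1}]&\le\int_0^{\theta_1}\Big(\frac{2T}\theta\Big)^ad\theta+\int_{\theta_1}^1\Big(1+\frac{4a\vartheta_j}\theta\Big)d\theta\\
&\le2e^2\theta_1+1+4a\vartheta_j\ln T\ \le\ 1+64\vartheta_j+15/T.
\end{align*}
Hence $\prod_{i\le t}U_i^a\exp(-64\vartheta_{i,j}-15/T)$ is a supermartingale under $\mathbb P$. Property~2 follows from Ville's inequality and $\mathcal L_{t,j}\le e\prod_{i\le t}U_i$.

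\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\noindent\textbf{Exceptional events.}
Define
\[
\mathcal I=1+\ln(2T)\big(64(D/\eta+1)+15+L\big)=O\big(\eta^{-2}\ln^2(2\chi s)\,L\big).
\]
If $C$ is large enough in terms of $\varsigma$, then \eqref{eq:rank} gives
\begin{equation}\label{eq:large}
Te^{\mathcal I}\pi_0\le e^{-L},\qquad r_0\ge D/\eta,\qquad r_0\ge144/\eta^3,\qquad2e^{-r/(16\varsigma^2)}\le e^{-L}.
\end{equation}
Let $\mathcal B_{t,j}\in\mathcal F_{t-1}$ be the event that $j$ is not regular in round $t$. By Lemma~\ref{lem:reg} and property~1 of Lemma~\ref{lem:leak}, $\mathbb Q_j(\mathcal B_{t,j})\le\pi_0$. Therefore
\begin{equation}\label{eq:change}
\mathbb P\big(\mathcal B_{t,j}\cap\{\mathcal L_{t-1,j}\le e^{\mathcal I}\}\big)\le e^{\mathcal I}\pi_0\le e^{-L}/T.
\end{equation}
Next, condition on $\bar\phi_j$ and apply Definition~\ref{def:conc} to a projector of rank $r-1$ that annihilates $\bar\phi_j$. Since $\sqrt{r-1}-\sqrt r/2\ge\sqrt r/4$, we have
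\begin{equation}\label{eq:rows}
\norm{x^j}\ge\lambda_j\norm{\phi_j+\bar\phi_j}\ge\lambda_j\sqrt r/2
\end{equation}
except with probability $e^{-L}$.

For all $t\le T$ and $j\in J_0$, discard the events in \eqref{eq:change} and the failure events of \eqref{eq:rows}, Lemma~\ref{lem:regret} and Lemma~\ref{lem:leak}. Their total probability is at most $(4s+1)e^{-L}\le\delta$. Assume \eqref{eq:bounds}. The rest of the argument is deterministic.

\smallskip
\noindent\textbf{The loop exits in a regular round.}
Call a round \emph{productive} if $\rho>r_0$ and every $j\in J_0$ is regular. Let $t\in\{0,\dots,T\}$ be maximal such that rounds $1,\dots,t$ are productive. Average Lemma~\ref{lem:regret} over $j\in J_0$, and use part~1 of Lemma~\ref{lem:prog} and $k=(1+8\eta)\chi s$. This gives
\[
\frac{(1-3\eta)(1+8\eta)}k\sum_{i\le t}\rho_i\le\frac{1+\eta}k\sum_{i\le t}\rho_i+D.
\]
Since $(1-3\eta)(1+8\eta)-(1+\eta)\ge2\eta$, we obtain
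\[
tr_0\le\sum_{i\le t}\rho_i\le\frac{kD}{2\eta}.
\]
By \eqref{eq:large}, $t\le k/2<T$. Substituting the same bound into Lemma~\ref{lem:regret} gives $\sum_{i\le t}\ell_{i,j}\le D/\eta$ for \emph{each} $j\in J_0$.

In a round where $j$ is inactive, $\vartheta_j\le\zeta^2\xi^2/\nu^2\le1/T$. Hence $\sum_{i\le t}\vartheta_{i,j}\le D/\eta+1$, and Lemma~\ref{lem:leak} gives $\mathcal L_{t,j}\le e^{\mathcal I}$. As the events in \eqref{eq:change} have been discarded, every $j\in J_0$ is regular in round $t+1$. By the maximality of $t$, we must have $\rho_{t+1}\le r_0$. Algorithm~\ref{alg:main} thus exits in round $t+1$, and part~2 of Lemma~\ref{lem:prog} applies there.

\smallskip
\noindent\textbf{The subspace.}
We have $\widetilde\Sigma\succeq I$, and each eigenvalue of at least $1/\eta$ contributes at least $1-\eta$ to $\tr(I-\widetilde\Sigma^{-1})$. So
\[
\dim\widetilde S\le\frac{(1+\eta)(1+8\eta)\chi s+r_0}{1-\eta}\le(1+16\eta)\chi s+2r_0,
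\]
and hence $\dim\widetilde S\le d$.

For inactive $j\in J_0$, \eqref{eq:rows} gives $a_j^*\widetilde\Sigma^{-1}a_j\le\zeta^2\le\nu^2/\norm{x^j}^2\le4\nu^2/(\lambda_j^2r)$. Thus $a_j^*\widetilde\Sigma^{-1}a_j\le36\nu^2/(\lambda_j^2r)$ for all $j\in J_0$. Since $P_{\widetilde S}^\perp\preceq\eta^{-1}\widetilde\Sigma^{-1}$, we conclude from \eqref{eq:large} that
\[
\lambda_j\sqrt r\,\norm{P_{\widetilde S}^\perp a_j}\le\frac{6\nu}{\sqrt\eta}=\frac{12\,\omega}{\eta^{3/2}\sqrt{r_0}}\le\omega.
\]

\subsection{Proofs of Theorem~\ref{thm:noisy} and Corollary~\ref{cor:noiseless}}\label{app:rec}
By Theorem~\ref{thm:main} and \eqref{eq:snr}, case~1 of Proposition~\ref{prop:scan} applies with $\Delta=\omega/(\lambda_{\min}\sqrt r)$. So $K\supset J_0$, and $A_K^\dagger Y=X_0^K+A_K^\dagger W$ with $\norm{A_K^\dagger W}_F\le\omega/\alpha$. Every nonzero row of $X_0$ has norm at least $\lambda_{\min}\sqrt r/2>2\omega/\alpha$. Hence $\widehat J=J_0$. The error bound follows from $\sigma_s(A_{J_0})\ge\alpha$.

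For the corollary, the stated parameters satisfy \eqref{eq:rank} with accuracy $\epsilon/2$. They also give $d\le(1+\epsilon/2)s+\epsilon r/2\le(1+\epsilon)s$. In part~1 we have $\krank(A)\ge d+1$, so $\alpha>0$ and Theorem~\ref{thm:noisy} applies. Part~2 follows from Theorem~\ref{thm:main} and case~2 of Proposition~\ref{prop:scan}.

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}
By the standard construction of restricted isometries \cite{BDDW}, there is a matrix $\Xi\in\mathbb R^{m'\times s}$ with unit columns and $m'=O(p\ln(es/p))$, any $p$ columns of which have smallest singular value at least $1/2$. Let $A$ have the columns $(e_i,\pm\Xi e_i)/\sqrt2$ for $i\in[s]$, where the $e_i$ are the standard basis vectors. Let $\mathcal J$ consist of the $2^s$ supports that contain one column from each pair.

Consider a set of $s+p$ columns that contains some $J\in\mathcal J$. It contains both columns of exactly $p$ pairs; let $P\subset[s]$ index these pairs. Let $x$ be supported on this set, with $\norm{Ax}\le1$, and put $y^\pm_i=(x_{i,+}\pm x_{i,-})/\sqrt2$. Then $Ax=(y^+,\Xi y^-)$, and $|y_i^-|=|y_i^+|$ for $i\notin P$. Thus $\norm{y^+}\le1$ and $\norm{y^-_{[s]\setminus P}}\le1$. Since $\norm\Xi\le\sqrt s$, also $\norm{y^-_P}\le2(1+\sqrt s)$. Hence $\norm x^2=\norm{y^+}^2+\norm{y^-}^2\le25s$, which proves the first claim.

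Encode $J_0$ by a diagonal sign matrix $\Pi$, and write $\Phi=X_0^{J_0}$. The two blocks of $Y$ are $\Phi/\sqrt2$ and $\Xi\Pi\Phi/\sqrt2$, plus noise. Given $\Phi$, only the second block carries information about $\Pi$. It has $m'r$ entries, each with signal power at most $s$. As $\Pi$ and $\Phi$ are independent, the capacity bound for the Gaussian channel gives
\[
I(\Pi;Y)\le I(\Pi;Y\mid\Phi)\le\frac{m'r}2\log_2(1+s/\sigma^2).
\]
By Fano's inequality, success with probability at least $1/2$ requires $I(\Pi;Y)\ge s/2-1$. This proves the second claim.

\begin{thebibliography}{99}
\bibitem{FB} P. Feng and Y. Bresler, ``Spectrum-blind minimum-rate sampling and reconstruction of multiband signals,'' in \emph{Proc. ICASSP}, 1996.
\bibitem{MCW} D. Malioutov, M. \c{C}etin, and A. Willsky, ``A sparse signal reconstruction perspective for source localization with sensor arrays,'' \emph{IEEE Trans. Signal Process.}, vol.~53, 2005.
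\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem{Sch} R. Schmidt, ``Multiple emitter location and signal parameter estimation,'' \emph{IEEE Trans. Antennas Propag.}, vol.~34, 1986.
\bibitem{SWK} T.-J. Shan, M. Wax, and T. Kailath, ``On spatial smoothing for direction-of-arrival estimation of coherent signals,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~33, 1985.
\bibitem{LBJ} K. Lee, Y. Bresler, and M. Junge, ``Subspace methods for joint sparse recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012; arXiv:1004.3071.
\bibitem{KLY} J. M. Kim, O. K. Lee, and J. C. Ye, ``Compressive MUSIC: Revisiting the link between compressive sensing and array signal processing,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{DE} M. Davies and Y. Eldar, ``Rank awareness in joint sparse recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
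\bibitem{KC} K. S. Kim and S.-Y. Chung, ``Greedy subspace pursuit for joint sparse recovery,'' arXiv:1601.07087.
\bibitem{KWNS} J. Kim, J. Wang, L. T. Nguyen, and B. Shim, ``Joint sparse recovery using signal space matching pursuit,'' arXiv:1912.12804.
\bibitem{GRSV} R. Gribonval, H. Rauhut, K. Schnass, and P. Vandergheynst, ``Atoms of all channels, unite! Average case analysis of multi-channel sparse recovery using greedy algorithms,'' \emph{J. Fourier Anal. Appl.}, vol.~14, 2008.
\bibitem{ER} Y. Eldar and H. Rauhut, ``Average case analysis of multichannel sparse recovery using convex relaxation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{BD} J. Blanchard and M. Davies, ``Recovery guarantees for rank aware pursuits,'' \emph{IEEE Signal Process. Lett.}, vol.~19, 2012.
\bibitem{DD} A. Dey and D. Donoho, ``Optimal vector compressed sensing using James Stein shrinkage,'' arXiv:2505.00326.
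\bibitem{RV} M. Rudelson and R. Vershynin, ``Hanson--Wright inequality and sub-gaussian concentration,'' \emph{Electron. Commun. Probab.}, vol.~18, 2013.
\bibitem{Tal} M. Talagrand, ``Concentration of measure and isoperimetric inequalities in product spaces,'' \emph{Publ. Math. IH\'ES}, vol.~81, 1995.
\bibitem{CP} E. Cand\`es and Y. Plan, ``A probabilistic and RIPless theory of compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{For} J. Forster, ``A linear lower bound on the unbounded error probabilistic communication complexity,'' \emph{J. Comput. Syst. Sci.}, vol.~65, 2002.
\bibitem{Bar} F. Barthe, ``On a reverse form of the Brascamp--Lieb inequality,'' \emph{Invent. Math.}, vol.~134, 1998.
\bibitem{Tao} T. Tao, ``An uncertainty principle for cyclic groups of prime order,'' \emph{Math. Res. Lett.}, vol.~12, 2005.
\bibitem{AK} E. Amaldi and V. Kann, ``On the approximability of minimizing nonzero variables or unsatisfied relations in linear systems,'' \emph{Theoret. Comput. Sci.}, vol.~209, 1998.
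\bibitem{WR} D. Wipf and B. Rao, ``An empirical Bayesian strategy for solving the simultaneous sparse approximation problem,'' \emph{IEEE Trans. Signal Process.}, vol.~55, 2007.
\bibitem{KM} S. Khanna and C. R. Murthy, ``On the support recovery of jointly sparse Gaussian sources using sparse Bayesian learning,'' arXiv:1703.04930.
\bibitem{KKMR} J. Kelner, F. Koehler, R. Meka, and D. Rohatgi, ``On the power of preconditioning in sparse linear regression,'' arXiv:2106.09207.
\bibitem{CMS} G. Chandrasekaran, R. Meka, and K. Stavropoulos, ``Sparse linear regression is easy on random supports,'' arXiv:2511.06211.
\bibitem{HM} M. Hardt and A. Moitra, ``Algorithms and hardness for robust subspace recovery,'' in \emph{Proc. COLT}, 2013.
\bibitem{CLM} M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford, ``Uniform sampling for matrix approximation,'' in \emph{Proc. ITCS}, 2015.
\bibitem{AHK} S. Arora, E. Hazan, and S. Kale, ``The multiplicative weights update method: A meta-algorithm and applications,'' \emph{Theory Comput.}, vol.~8, 2012.
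\bibitem{DFH} C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, and A. Roth, ``Generalization in adaptive data analysis and holdout reuse,'' arXiv:1506.02629.
\bibitem{FZ} V. Feldman and T. Zrnic, ``Individual privacy accounting via a R\'enyi filter,'' arXiv:2008.11193.
\bibitem{KMS} H. Kaplan, Y. Mansour, and U. Stemmer, ``The sparse vector technique, revisited,'' in \emph{Proc. COLT}, 2021.
\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore, and M. Wakin, ``A simple proof of the restricted isometry property for random matrices,'' \emph{Constr. Approx.}, vol.~28, 2008.
\end{thebibliography}

\end{document}
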